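# Barvinok's estimator is an average of products of squared Gaussians

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barvinok proved that the square of one Gaussian determinant approximates a mixed discriminant, and hence the permanent of a non-negative matrix, within a simply exponential factor. We give a one-page proof of his theorem, with a better constant in the failure probability. The proof rests on an identity: the normalized estimator is a convex combination, with deterministic weights, of random variables that are each distributed as a product of $n$ independent squared Gaussians. The identity also shows that, up to a factor of 2, no input has a heavier lower tail than the identity matrix.

## 1. The theorem and its background

Let $Q_1,\dots,Q_n$ be real positive semidefinite $n\times n$ matrices. Their *mixed discriminant* $D$ is the coefficient of $t_1\cdots t_n$ in $\det(t_1Q_1+\dots+t_nQ_n)$. Choose any $n\times n$ matrices $T_i$ with $Q_i=T_iT_i^{\mathsf T}$, and let $u_1,\dots,u_n$ be independent standard Gaussian vectors in $\mathbb R^n$. Barvinok's estimator is

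$$\alpha=\bigl(\det[T_1u_1,\dots,T_nu_n]\bigr)^2 .$$

For a standard normal variable $g$, put

$$c_0=\exp\bigl(\mathbf E\ln g^2\bigr)=\exp\Bigl\{\frac4{\sqrt{2\pi}}\int_0^\infty(\ln t)\,e^{-t^2/2}\,dt\Bigr\}\approx0.2807 .$$

**Theorem 1.** *If $D=0$, then $\alpha=0$ identically. Otherwise $D>0$, and:*

1. *$\mathbf E\,\alpha=D$;*
2. *$\mathbf P(\alpha\ge CD)\le 1/C$ for every $C>1$;*
3. *for every $0<\epsilon<1$,*
$$\mathbf P\bigl(\alpha\le(\epsilon c_0)^nD\bigr)\le\frac{\pi^2/2}{n\ln^2\epsilon}.$$

This is the main theorem of Barvinok [1, Theorem 2.2], with his constant $8$ replaced by $\pi^2/2<4.94$. We state the case $D=0$ separately because the estimator is then exact, and the tail bounds, written with non-strict inequalities, do not apply.

For a non-negative matrix $A=(a_{ij})$, take $T_i=\operatorname{diag}(\sqrt{a_{i1}},\dots,\sqrt{a_{in}})$. Then $D=\operatorname{per}A$ and $\alpha=\bigl(\det(u_{ij}\sqrt{a_{ij}})\bigr)^2$, which is the Gaussian version of the Godsil–Gutman estimator [8]. So Theorem 1 also contains the permanent theorem [1, Theorem 2.4].

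### Previous work

The simplest earlier proof that I know is Barvinok's own [1]. It has three stages.

1. Using the multilinearity and non-negativity of mixed discriminants, it writes $\alpha/D$ as a telescoping product of ratios of mixed discriminants. Each ratio is, conditionally, a positive semidefinite quadratic form $q$ in one Gaussian vector.
2. It bounds $\mathbf E\ln q$ and $\mathbf E\ln^2q$ uniformly over all such forms of trace 1. This uses diagonalization, a splitting of the domain of integration, and Cauchy–Schwarz.
3. It proves and applies a martingale inequality for the sum of the logarithms of these dependent ratios.

The journal paper [2] adds complex and quaternionic estimators. The constant $c_0$ is known to be optimal for the real estimator, as the identity matrix shows (see the introduction of [13]). Friedland, Rider and Zeitouni [7], Costello and Vu [5], and Rudelson and Zeitouni [13] obtained subexponential errors for restricted classes of matrices. Hu and Paouris [10] proved small-ball bounds for general random multilinear forms. Their bounds involve unspecified constants raised to a power of order $n$, so they do not give the threshold $c_0^n$.

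Other algorithms now have better approximation guarantees. There are fully polynomial randomized approximation schemes for the permanent, by Jerrum, Sinclair and Vigoda [11], and for the mixed discriminant, in a recent preprint of Chen and Liu [4, Corollary C.13]. For deterministic algorithms, see Gurvits and Samorodnitsky [9] and Dong and Jain [6]. These results do not concern the distribution of $\alpha$.

### What is new

We replace all three stages above by one exact identity, Lemma 2, followed by Jensen's and Chebyshev's inequalities. The proof needs no martingale inequality, no estimate for general quadratic forms, and no diagonalization. It assumes no property of mixed discriminants beyond their definition. Apart from elementary probability, it uses only the Cauchy–Binet formula and the value of $\operatorname{Var}(\ln g^2)$.

Section 2 is the complete proof. Section 3, which is not needed for Theorem 1, derives stronger tail bounds from the same identity.

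The individual steps have precedents. Exposing one vector at a time and using the concavity of the logarithm are ideas from [1]. Writing a Gaussian linear form as a norm times a scalar Gaussian is classical. Koehler and Leung [12] use it, for example, to compare Gaussian permanents with products of gamma variables. Induction on the slices of a tensor is a standard way to bound moments of multilinear forms (see, for example, [3, Lemma 2.4]). The point here is to keep an *equality* throughout that induction and to make all estimates afterwards. I have not found this identity, or this proof of Theorem 1, in the literature.

## 2. The proof

Let $W=g_1^2\cdots g_n^2$, where the $g_i$ are independent standard normal variables.

**Lemma 2.** *Let $u_1,\dots,u_n$ be independent standard Gaussian vectors in $\mathbb R^m$, and let*

$$P=\sum_{J=(j_1,\dots,j_n)}b_J\,u_{1j_1}\cdots u_{nj_n}$$

*be a real multilinear form in them. Then*

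$$P^2=\sum_J b_J^2\,W_J ,$$

*where each $W_J$ is a function of $u_1,\dots,u_n$ with the same distribution as $W$.*

*Proof.* We use induction on $n$. For $n=0$ the form is a constant and $W=1$.

For $n\ge1$, write $P=\langle u_n,v\rangle$ with $v=(P_1,\dots,P_m)$. Here $P_j$ is the multilinear form in $u_1,\dots,u_{n-1}$ with coefficients $b_{(I,j)}$, where $I=(j_1,\dots,j_{n-1})$. Put $g=\langle u_n,v/\|v\|\rangle$, reading $v/\|v\|$ as $e_1$ when $v=0$. For any fixed values of $u_1,\dots,u_{n-1}$, the variable $g$ is standard normal. Hence $g$ is standard normal and independent of $u_1,\dots,u_{n-1}$. The induction hypothesis, applied to each $P_j$, gives

$$P^2=g^2\|v\|^2=g^2\sum_jP_j^2=\sum_{j}\sum_I b_{(I,j)}^2\;g^2\,W_I^{(j)} .$$

Each $W_I^{(j)}$ is a function of $u_1,\dots,u_{n-1}$ distributed as $g_1^2\cdots g_{n-1}^2$. So $W_{(I,j)}=g^2W_I^{(j)}$ is distributed as $W$. ∎

The variables $W_J$ are in general dependent. Their joint distribution will play no role.

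*Proof of Theorem 1.* The determinant $\det[T_1u_1,\dots,T_nu_n]$ is a multilinear form in $u_1,\dots,u_n$, with coefficients $b_J=\det[T_1e_{j_1},\dots,T_ne_{j_n}]$. Let $M$ be the $n\times n^2$ matrix $[T_1\,|\cdots|\,T_n]$, whose column $(i,j)$ is $T_ie_j$. By Cauchy–Binet,

$$\det\Bigl(\sum_it_iQ_i\Bigr)=\det\bigl(M\operatorname{diag}(t_1I,\dots,t_nI)M^{\mathsf T}\bigr)=\sum_{S}(\det M_S)^2\prod_{(i,j)\in S}t_i ,$$

where $S$ runs over the sets of $n$ columns. The monomial $t_1\cdots t_n$ arises exactly when $S$ contains one column from each block. Therefore $D=\sum_Jb_J^2$.

If $D=0$, all the $b_J$ vanish and $\alpha=0$. Otherwise, Lemma 2 gives

$$\frac\alpha D=\sum_J\lambda_JW_J,\qquad\text{where }\ \lambda_J=\frac{b_J^2}{D}\ge0,\quad\sum_J\lambda_J=1. \tag{1}$$

Since $\mathbf EW=1$, part 1 follows. Part 2 is then Markov's inequality.

For part 3, put $Y_J=\ln(W_J/c_0^n)$. This variable is distributed as a sum of $n$ independent copies of $\ln g^2-\mathbf E\ln g^2$. So $\mathbf EY_J^2=n\sigma^2$, where $\sigma^2=\operatorname{Var}(\ln g^2)$. Let $Y=\sum_J\lambda_JY_J$. The concavity of the logarithm and the convexity of the square give

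$$\ln\frac{\alpha}{c_0^nD}\ge Y,\qquad \mathbf EY^2\le\sum_J\lambda_J\,\mathbf EY_J^2=n\sigma^2 .$$

By Chebyshev's inequality,

$$\mathbf P\bigl(\alpha\le(\epsilon c_0)^nD\bigr)\le\mathbf P(Y\le n\ln\epsilon)\le\frac{\mathbf EY^2}{n^2\ln^2\epsilon}\le\frac{\sigma^2}{n\ln^2\epsilon}.$$

It remains to recall that $\sigma^2=\pi^2/2$. For $s>-\frac12$, the cumulant generating function of $\ln g^2$ and its second derivative are

$$K(s)=\ln\mathbf E|g|^{2s}=\ln\frac{2^s\,\Gamma(s+\frac12)}{\Gamma(\frac12)},\qquad K''(s)=\sum_{k\ge0}\frac1{(k+\frac12+s)^2}, \tag{2}$$

by the standard series for $(\ln\Gamma)''$. Thus $\sigma^2=K''(0)=4\sum_{k\ge0}(2k+1)^{-2}=\pi^2/2$. ∎

## 3. Further consequences of the identity

When the estimator is applied to the permanent of the identity matrix, $\alpha/D=u_{11}^2\cdots u_{nn}^2$ is distributed exactly as $W$. So (1) says that the normalized output on any input is an average of copies of the output on the identity matrix. This explains why that matrix is the worst case.

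**Corollary 3.** *Suppose that $D>0$, and let $X=\alpha/D$.*

*(a) For every convex $\varphi:(0,\infty)\to[0,\infty)$, we have $\mathbf E\varphi(X)\le\mathbf E\varphi(W)$.*

*(b) For every $t>0$, we have $\mathbf P(X\le t)\le2\,\mathbf P(W\le t)$.*

*(c) For every $0<\epsilon<1$, with $\delta=\ln(1/\epsilon)$,*

$$\mathbf P\bigl(X\le(\epsilon c_0)^n\bigr)\le\exp\Bigl(-\frac{n\delta^2}{\pi^2+4\delta}\Bigr).$$

Part (a) is an equality for the identity matrix. Part (b) determines the worst-case lower tail within a factor of 2, for every $n$ and $t$. Part (c) shows that the failure probability in Theorem 1(3) is in fact exponentially small in $n$.

*Proof.* (a) By (1), $\varphi(X)\le\sum_J\lambda_J\varphi(W_J)$ almost surely. Take expectations.

(b) Let $F(t)=\mathbf P(W\le t)$. The density of $|g_1|$ is decreasing, so $\mathbf P(g_1^2\le sr)\le\sqrt s\,\mathbf P(g_1^2\le r)$ for $s\ge1$ and $r>0$. Conditioning on $g_2,\dots,g_n$ gives $F(st)\le\sqrt s\,F(t)$ for $s\ge1$.

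Apply (a) to $\varphi(x)=\max(4-x/t,\,0)$, which is at least $3$ on $(0,t]$:

$$3\,\mathbf P(X\le t)\le\mathbf E\varphi(W)=\int_0^4F(st)\,ds\le\Bigl(1+\int_1^4\sqrt s\,ds\Bigr)F(t)=\frac{17}3F(t).$$

Since $17/9<2$, the claim follows.

(c) For $0\le s<\frac12$, put $h(s)=K(-s)+s\ln c_0$. Then $h(0)=h'(0)=0$. Using (2) and $k+\frac12-s\ge(k+\frac12)(1-2s)$, we get

$$h''(s)\le\frac{\pi^2}{2(1-2s)^2}\le\frac{\pi^2}{2(1-2s)^3}=\frac{d^2}{ds^2}\,\frac{\pi^2s^2}{4(1-2s)} .$$

Integrating twice gives $h(s)\le\pi^2s^2/(4(1-2s))$. Markov's inequality and (a) with $\varphi(x)=x^{-s}$ now yield

$$\mathbf P\bigl(X\le(\epsilon c_0)^n\bigr)\le(\epsilon c_0)^{ns}\,\mathbf EW^{-s}=e^{n(h(s)-s\delta)}\le\exp\Bigl(n\Bigl[\frac{\pi^2s^2}{4(1-2s)}-s\delta\Bigr]\Bigr).$$

Take $s=2\delta/(\pi^2+4\delta)$. The bracket then equals $-\delta^2/(\pi^2+4\delta)$. ∎

## References

1. A. Barvinok, *A simple polynomial time algorithm to approximate the permanent within a simply exponential factor*, arXiv:math/9704218 (1997).
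2. A. Barvinok, *Polynomial time algorithms to approximate permanents and mixed discriminants within a simply exponential factor*, Random Structures & Algorithms 14 (1999), 29–61.
3. L. Beretta and C. Musco, *A tight analysis of Khatri–Rao oblivious subspace embeddings*, arXiv:2608.28094 (2026).
4. X. Chen and K. Liu, *An FPRAS for counting common bases of two matroids*, arXiv:2610.06724 (2026).
5. K. P. Costello and V. Vu, *Concentration of random determinants and permanent estimators*, arXiv:0905.1909 (2009).
6. D. Dong and V. Jain, *A deterministic $(1+\varepsilon)^n$ approximation for the permanent of a nonnegative matrix*, arXiv:2609.11049 (2026).
7. S. Friedland, B. Rider and O. Zeitouni, *Concentration of permanent estimators for certain large matrices*, Ann. Appl. Probab. 14 (2004), 1559–1576.
8. C. D. Godsil and I. Gutman, *On the matching polynomial of a graph*, in Algebraic Methods in Graph Theory, North-Holland, 1981, 241–249.
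9. L. Gurvits and A. Samorodnitsky, *A deterministic algorithm for approximating the mixed discriminant and mixed volume, and a combinatorial corollary*, Discrete Comput. Geom. 27 (2002), 531–550.
10. X. Hu and G. Paouris, *Small ball probabilities for simple random tensors*, arXiv:2403.20192 (2024).
11. M. Jerrum, A. Sinclair and E. Vigoda, *A polynomial-time approximation algorithm for the permanent of a matrix with nonnegative entries*, J. ACM 51 (2004), 671–697.
12. F. Koehler and P. K. Leung, *Anticoncentration of the permanent in Ginibre ensembles*, arXiv:2607.20329 (2026).
13. M. Rudelson and O. Zeitouni, *Singular values of Gaussian matrices and permanent estimators*, arXiv:1301.6268 (2013).
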